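\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{{\rm d}}
\newcommand{\lie}{\mathcal L}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}

\begin{document}

\title{An Obata theorem for Weyl-Einstein structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact conformal manifold of dimension $n\ge3$, other than the round sphere, carries at most two Weyl-Einstein structures. If there are two, they have the same Gauduchon metric and opposite Lee forms. This extends Obata's uniqueness theorem for Einstein metrics to Weyl geometry. For $n\ne4$ the rigidity is local: if the Lee form of a non-closed Weyl-Einstein structure is Killing for some metric, then, up to scale, no other metric in the conformal class makes the Lee form of a Weyl-Einstein structure Killing. The local statement fails for $n=4$, and we classify the exceptions. As an application, we describe the Weyl-Einstein structures on compact locally homogeneous manifolds, with no invariance assumption.
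\end{abstract}

\maketitle

\section{Introduction}

A theorem proved by Obata \cite{Ob} in 1971 says that a conformal class on a compact manifold contains at most one Einstein metric up to scale, the round sphere being the only exception. The corresponding local problem had been solved by Brinkmann \cite{Br} in 1925. The purpose of this article is to extend Obata's theorem to Weyl geometry.

The conformally invariant counterpart of an Einstein metric is a Weyl-Einstein structure, that is, a torsion-free conformal connection whose symmetrized Ricci tensor is pure trace. Compact examples which do not come from Einstein metrics, even locally, are plentiful \cite{To,PS,MPPS,CP}. By results of Gauduchon \cite{Ga84} and Tod \cite{To}, each Weyl-Einstein structure on a compact manifold singles out a metric, its Gauduchon metric, for which the Lee form $\theta$ is dual to a Killing field. It follows that $-\theta$ defines a Weyl-Einstein structure as well. Since the Gauduchon metric depends on the connection, this leaves open how many such pairs a conformal class can carry, and whether they can coexist with an Einstein metric.

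Answers are known for special conformal classes. Eastwood and Tod \cite{ET} showed that the Weyl-Einstein equation on a given conformal manifold is of finite type, and that its solutions are closed in the conformally flat case. Self-dual $4$-manifolds were treated by Calderbank \cite{Ca}, and self-dual Einstein Hermitian ones by Apostolov and Gauduchon \cite{AG}. More recently, del Barco, Moroianu and Schichl \cite{dBMS} proved that on a compact conformal solvmanifold a Weyl-Einstein structure can only exist if the invariant metric is Einstein, hence flat. Their argument compares the Gauduchon metric with the invariant one, using the sign of the scalar curvature. For quasi-Einstein equations of gradient type, conformal rigidity was studied by Jauregui and Wylie \cite{JW}.

Our main result (Theorem \ref{th:main}) gives the answer for every compact conformal manifold of dimension $n\geq 3$: except on the round sphere, a Weyl-Einstein structure is unique up to the change $\theta\mapsto-\theta$. In particular, the Gauduchon metric is determined by the conformal class, and every conformal transformation is one of its isometries (Corollary \ref{co:conf}).

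Obata's proof rests on an integral formula. Ours is essentially local, and applies to any two metrics in a conformal class for which the Lee forms of two Weyl-Einstein structures are Killing. We call these metrics Killing gauges. After the preliminaries of Section \ref{s:prelim}, we show in Section \ref{s:sym} that the conformal factor can be assumed to be invariant under both Killing fields. The idea is to move one structure by the complexified flow of the Killing field of the other. The Lee form acquires poles, but the Faraday form does not, so it has to be constant. In Section \ref{s:local} we obtain a differential equation and an algebraic equation for the gradient of the conformal factor. For non-closed structures, they turn out to be compatible only if $n=4$ and the metric is incomplete (Theorem \ref{th:local}).

The compact case is concluded in Section \ref{s:compact}. In Section \ref{s:hom} we extend the theorem of \cite{dBMS} to all compact locally homogeneous manifolds (Theorem \ref{th:hom}). In Section \ref{s:4d} we list the $4$-dimensional exceptions to local uniqueness (Theorem \ref{th:4d}); some of them carry four non-closed Weyl-Einstein structures.

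\section{Preliminaries on Weyl-Einstein structures}\label{s:prelim}

We collect here our conventions and the known results that we need; see \cite{Besse,Ga95,CP} for background. All manifolds are connected, of dimension $n\ge3$, and all metrics are positive definite.

Let $g$ be a metric on $M$, with Levi-Civita connection $\nabla^g$. Norms, traces and the identification of vectors with covectors always refer to $g$. We write $\dive=\sum_i e_i\lrcorner\nabla^g_{e_i}$ and $\Hess=\nabla^g\dd$, and we denote by $S_0$ the trace-free part of a symmetric tensor $S$. Every closed $1$-form $\eta$ satisfies the Ricci identity
\begin{equation}\label{eq:ricid}
\dive\nabla^g\eta=\dd\dive\eta+\Ric^g(\eta).
\end{equation}
A multiple of $g$ of rank at most $2$ is zero, so for real or complex covectors $\xi,\zeta$,
\begin{equation}\label{eq:sq}
(\xi\otimes\xi-\zeta\otimes\zeta)_0=0\quad\Longrightarrow\quad\xi=\pm\zeta.
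\end{equation}

A Weyl structure on a conformal manifold $(M,c)$ is a torsion-free connection $\nabla$ preserving $c$. Given $g\in c$, it is determined by its Lee form $\theta$, defined by $\nabla g=-2\theta\otimes g$. We denote by $T$ the vector field dual to $\theta$. The Faraday form $F=\dd\theta$ does not depend on $g$, and $\nabla$ is called closed or exact if $\theta$ is so. The structure is \emph{Weyl-Einstein} if
\begin{equation}\label{eq:WE}
\bigl(\Ric^g-(n-2)((\nabla^g\theta)^{\rm sym}-\theta\otimes\theta)\bigr)_0=0.
\end{equation}
The exact Weyl-Einstein structures are the Levi-Civita connections of the Einstein metrics in $c$.

\begin{defi}
A metric $g\in c$ is a \emph{Killing gauge} of a Weyl-Einstein structure $\nabla$ if $T$ is a Killing field of $g$. In this case $-\theta$ also solves \eqref{eq:WE}. The corresponding Weyl-Einstein structure is denoted by $\nabla^-$ and called the \emph{opposite} of $\nabla$.
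\end{defi}

\begin{theorem}[\cite{Ga84,To}, see also \cite{Ga95}]\label{th:GT}
For every Weyl structure on a compact conformal manifold there is a metric in the conformal class, unique up to scale, for which the Lee form is co-closed. If the structure is Weyl-Einstein, this Gauduchon metric is a Killing gauge.
\end{theorem}

\begin{theorem}[\cite{Ob}]\label{th:Ob}
On a compact Einstein manifold $(M,g)$, every metric of constant scalar curvature conformal to $g$ is Einstein. It is a constant multiple of $g$, unless $(M,g)$ is a round sphere.
\end{theorem}

Any Killing field $T$, with dual form $\theta$ and $F=\dd\theta$, satisfies
\begin{equation}\label{eq:kill}
\nabla^g\theta=\tfrac12F,\qquad T\lrcorner F=-\dd\|\theta\|^2,\qquad \dive(\theta\otimes\theta)=-\tfrac12\dd\|\theta\|^2.
\end{equation}
If $\|\theta\|$ is constant, Bochner's formula gives $\Ric^g(T,T)=\|\nabla^g\theta\|^2$. For a function $\kappa$, put
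\begin{equation}\label{eq:E}
E:=\Ric^g-(\kappa+2\|\theta\|^2)g+(n-2)\theta\otimes\theta.
\end{equation}
The contracted Bianchi identity and \eqref{eq:kill} yield
\begin{equation}\label{eq:bianchi}
\dive\bigl(E-\tfrac12(\tr E)g\bigr)=\tfrac{n-2}2\,\dd\kappa.
\end{equation}
Hence in a Killing gauge the Weyl-Einstein equation takes the well-known form
\begin{equation}\label{eq:ric}
\Ric^g=(\kappa+2\|\theta\|^2)g-(n-2)\theta\otimes\theta,\qquad\kappa\in\R.
\end{equation}

Let now $\tilde g=u^{-2}g$, with $u>0$, be a Killing gauge of a second Weyl-Einstein structure $\tilde\nabla$. We denote by $\tilde\theta$, $\tilde T$, $\tilde F$, $\tilde\kappa$ the objects attached to $(\tilde\nabla,\tilde g)$. Thus $\tilde T$ is a conformal vector field of $g$, and $\tilde\theta=u^{-2}g(\tilde T,\cdot)$. Throughout the paper we set
\[
y:=u^2,\qquad P:=\|\dd u\|^2,\qquad k:=\frac3{2(n-1)}\in\Bigl(0,\frac34\Bigr].
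\]
By \cite[\S1.159]{Besse},
\[
\Ric^{\tilde g}=\Ric^g+(n-2)\frac{\Hess u}u+\Bigl(\frac{\tr\Hess u}u-(n-1)\frac Py\Bigr)g.
\]
Therefore the tensors \eqref{eq:E} of $g$ and $\tilde g$ coincide if and only if, for some function $\lambda$,
\begin{gather}
\Hess u=u\,(\theta\otimes\theta-\tilde\theta\otimes\tilde\theta+\lambda g),\label{eq:hess}\\
(n-1)\Bigl(2\lambda-\frac Py\Bigr)=\frac{\tilde\kappa}y-\kappa+3\bigl(\|\tilde\theta\|^2-\|\theta\|^2\bigr).\label{eq:scal}
\end{gather}
In particular these equations hold for any two Killing gauges. If $u$ is constant, then \eqref{eq:sq} gives $\tilde\theta=\pm\theta$, that is, $\tilde\nabla\in\{\nabla,\nabla^-\}$.

\begin{re}
In harmonic coordinates, \eqref{eq:ric} and the equation $(\nabla^g)^*\nabla^g\theta=\Ric^g(\theta)$ form an elliptic system. As for Einstein metrics \cite{DK}, it follows that $g$ and $\theta$ are real analytic. So are the conformal vector fields of $g$, and so is $u$, which solves the elliptic equation obtained by eliminating $\lambda$ between \eqref{eq:scal} and the trace of \eqref{eq:hess}. We use analyticity without further comment. For instance, if $\nabla$ is not closed, then $F\ne0$ on a dense open set.
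\end{re}

\section{Symmetries of pairs of Killing gauges}\label{s:sym}

The goal of this section is to reduce the comparison of two Killing gauges to the case $T(u)=\tilde T(u)=0$. No completeness assumption is made. We fix a Killing gauge $g$ of a Weyl-Einstein structure $\nabla$.

In terms of $y$ and $\alpha:=g(\tilde T,\cdot)=y\tilde\theta$, equation \eqref{eq:hess} is quadratic:
\begin{equation}\label{eq:quad}
\bigl(2y\Hess y-\dd y\otimes\dd y-4y^2\,\theta\otimes\theta+4\alpha\otimes\alpha\bigr)_0=0.
\end{equation}
It makes sense for complex-valued $y$ and $\alpha$. We first show that the Faraday form is constant in algebraic families of solutions.

\begin{lem}\label{lem:poles}
Let $y_z$ and $\alpha_z$ be Laurent polynomials in $z$, whose coefficients are respectively smooth complex functions and $1$-forms on $M$. Assume that $(y_z,\alpha_z)$ solves \eqref{eq:quad} for all $z$, and that the coefficients of $y_z$ have no common zero. Then at every point of $M$ the rational function $z\mapsto\dd(\alpha_z/y_z)$ is constant.
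\end{lem}

\begin{proof}
By continuity, it is enough to work locally on a dense open subset of $M$. We may thus assume that the highest and lowest degrees of $y_z$, the number of its distinct roots, and their multiplicities are constant. Then
\[
y_z=f\,z^l\prod_i(z-z_i)^{m_i},
\]
where $f$ and the $z_i$ are smooth nowhere vanishing functions, and the $z_i$ are pairwise distinct at each point. Put
\[
\beta_z:=\frac{\alpha_z}{y_z},\qquad a_z:=\frac{\dd y_z}{2y_z}=\frac{\dd f}{2f}-\sum_i\frac{m_i}2\,\frac{\dd z_i}{z-z_i}.
\]
Dividing \eqref{eq:quad} by $4y_z^2$ we get
\[
(\beta_z\otimes\beta_z)_0=(\theta\otimes\theta-\nabla^ga_z-a_z\otimes a_z)_0.
\]
As a function of $z$, the right hand side is regular at $0$ and $\infty$. At $z_i$ it has a pole of order at most $2$, and the coefficient of $(z-z_i)^{-2}$ is $r_i^2(\dd z_i\otimes\dd z_i)_0$, where $r_i$ is a complex \emph{constant} with $r_i^2=m_i(2-m_i)/4$. By \eqref{eq:sq}, a pole of order $j$ of $\beta_z$ gives a pole of order $2j$ of the left hand side. Hence $\beta_z$ is regular at $0$ and $\infty$, and has at most a simple pole at $z_i$, with residue $\pm r_i\dd z_i$. The residues are smooth, so the signs can be taken locally constant on a dense open set. There we have
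\[
\beta_z=\beta_\infty+\sum_i\pm r_i\frac{\dd z_i}{z-z_i}.
\]
Each term of the sum is a closed form, whence $\dd\beta_z=\dd\beta_\infty$.
\end{proof}

\begin{pr}\label{pr:LF}
Any two Killing gauges $g,\tilde g\in c$ satisfy $\lie_T\tilde F=0$ and $\lie_{\tilde T}F=0$.
\end{pr}

\begin{proof}
By symmetry it suffices to prove the first identity. We begin by placing $y$ in a finite-dimensional space preserved by $\lie_T$. The symmetrized covariant derivative $\dd^s$ is a derivation of the algebra of symmetric tensors, and it preserves the ideal generated by $g$. Modulo this ideal,
\[
\dd^s\theta\equiv0,\qquad\dd^s\alpha\equiv0,\qquad\dd^s\dd u\equiv u\theta^2-u^{-3}\alpha^2.
\]
Consequently $Q:=(\dd u)^2-u^2\theta^2-u^{-2}\alpha^2$ satisfies $\dd^sQ\equiv0$, i.e.\ it is a conformal Killing tensor, and $\Hess y\equiv2Q+4y\theta^2$. So $y$ belongs to
\[
\mathcal Y:=\{f\in C^\infty(M)\ :\ (\Hess f-4f\,\theta\otimes\theta)_0\text{ is a conformal Killing tensor}\}.
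\]
On a connected manifold of dimension $n\ge3$, the trace-free conformal Killing tensors of a given rank form a finite-dimensional space \cite[Theorem 1.1]{DS}. Moreover, if $\Hess f=4f\theta\otimes\theta+\Lambda g$, then \eqref{eq:ricid} expresses $\dd\Lambda$ linearly in terms of $f$ and $\dd f$, so $f$ is determined by the value of $(f,\dd f,\Lambda)$ at one point. Thus $\dim\mathcal Y<\infty$.

The space $\mathcal C$ of $1$-forms dual to conformal vector fields is finite-dimensional too, and $\lie_T$ is an endomorphism of $\mathcal Y\oplus\mathcal C$. Near any given point, and for small $s$, the pair $\exp(s\lie_T)(y,\alpha)$ is the pull-back of $(y,\alpha)$ by the local flow of $T$, so it solves \eqref{eq:quad}.

Let $\mu_1,\dots,\mu_r$ be a $\mathbb Z$-basis of the additive group generated by the complex eigenvalues of this endomorphism. Then $\exp(s\lie_T)(y,\alpha)$ is obtained from a polynomial in $w_0,w_1^{\pm1},\dots,w_r^{\pm1}$ by the substitution $w_0=s$, $w_j=e^{\mu_js}$. Distinct monomials give linearly independent functions of $s$ on any interval. Hence this polynomial solves \eqref{eq:quad} for all values of the independent variables $w_j$. We apply Lemma \ref{lem:poles} to each coordinate line through the point $w=(0,1,\dots,1)$. It shows that all partial derivatives of the corresponding Faraday form vanish at this point. By the chain rule, $\lie_T\tilde F=\lie_T\dd(\alpha/y)=0$.
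\end{proof}

Next we pass from the Faraday form to the connection itself.

\begin{lem}\label{lem:FtoD}
If $\nabla$ is not closed, every conformal vector field $Y$ with $\lie_YF=0$ preserves $\nabla$.
\end{lem}

\begin{proof}
Pull back $\nabla$ by the local flow of $Y$, and let $\eta$ be the derivative at time $0$ of the resulting Lee forms with respect to $g$. We must show that $\eta=0$. We have $\dd\eta=\lie_YF=0$, so differentiating \eqref{eq:WE} gives
\begin{equation}\label{eq:eta}
\nabla^g\eta=\theta\otimes\eta+\eta\otimes\theta+\Lambda g
\end{equation}
for some function $\Lambda$. Put $f:=g(\theta,\eta)$, $\rho:=f+\Lambda$ and $\xi:=\eta\lrcorner F$. We work on the open set where $\eta\neq0$, and write $\equiv$ for equality modulo $\eta$.

By \eqref{eq:eta}, $\dd\|\eta\|^2=2\|\eta\|^2\theta+2\rho\eta$. The exterior derivative of this relation is
\begin{equation}\label{eq:Feta}
\|\eta\|^2F=\eta\wedge(\dd\rho-2\rho\theta),\qquad\text{so that}\qquad\xi\equiv\dd\rho-2\rho\theta.
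\end{equation}
From \eqref{eq:kill}, \eqref{eq:ric} and \eqref{eq:eta} we also get $\dd f\equiv\rho\theta-\frac12\xi$, $\dive\eta=n\rho-(n-2)f$, and
\begin{align*}
\dive\nabla^g\eta&\equiv\bigl((n+1)\rho-(n-2)f\bigr)\theta+\tfrac12\xi+\dd\rho-\dd f,\\
\dd\dive\eta+\Ric^g(\eta)&\equiv n\,\dd\rho-(n-2)\dd f-(n-2)f\theta.
\end{align*}
Hence \eqref{eq:ricid} gives $(n-1)(\dd\rho-2\rho\theta)\equiv\frac{4-n}2\xi$. Comparing with \eqref{eq:Feta} we obtain $\frac32(n-2)\xi\equiv0$, and then $F=0$ by \eqref{eq:Feta} again. Since $F\ne0$ on a dense set, $\eta$ vanishes identically.
\end{proof}

\begin{pr}\label{pr:comm}
If $g$ and $\tilde g=u^{-2}g$ are Killing gauges of two non-closed Weyl-Einstein structures, then $T(u)=\tilde T(u)=0$ and $[T,\tilde T]=0$.
\end{pr}

\begin{proof}
By Proposition \ref{pr:LF} and Lemma \ref{lem:FtoD}, $\tilde T$ preserves $\nabla$ and $\nabla^-$. It therefore preserves their difference, hence $\theta$, and their mean $\nabla^g$. A conformal vector field preserving $\nabla^g$ is homothetic, so $\lie_{\tilde T}g=\tau g$ for a constant $\tau$, and $[\tilde T,T]=-\tau T$. In the same way $\lie_T\tilde g=\tilde\tau\tilde g$ and $[T,\tilde T]=-\tilde\tau\tilde T$. Thus $\tau T+\tilde\tau\tilde T=0$. Taking the Lie derivative of $g$ along this field we find $\tau\tilde\tau=0$. As $T$ and $\tilde T$ are non-zero, both constants vanish. So $T$ and $\tilde T$ commute and are Killing for both metrics.
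\end{proof}

When $\tilde g$ is Einstein, Proposition \ref{pr:LF} gives no information. In that case we use instead that \eqref{eq:hess} is linear.

\begin{pr}\label{pr:einst}
If $\nabla$ is not closed and $c$ contains an Einstein metric, then $c$ contains an Einstein metric $u^{-2}g$ with $T(u)=0$.
\end{pr}

\begin{proof}
Let $\mathcal E$ be the vector space of analytic functions $u$ such that $\Hess u=u\,\theta\otimes\theta+\Lambda g$ for some function $\Lambda$. It is preserved by $T$, and its nowhere vanishing elements correspond to the Einstein metrics $u^{-2}g$. Put $x:=\|\theta\|^2$, and for $u\in\mathcal E$ write $v:=T(u)$ and $w:=T(v)$. Equations \eqref{eq:ricid}, \eqref{eq:kill} and \eqref{eq:ric} give
\[
\dd\Lambda=v\theta-ku\,\dd x-\frac{\kappa+3x}{n-1}\dd u.
\]
The exterior derivative of $\frac12\dd\|\dd u\|^2=uv\theta+\Lambda\dd u$ then yields $\dd(v\theta)=k\,\dd x\wedge\dd u$. Contracting with $T$ we get
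\begin{equation}\label{eq:vw}
x\,\dd v+(1-k)v\,\dd x=w\theta.
\end{equation}
Where $x\ne0$, the left hand side equals $x^k\dd(x^{1-k}v)$.

We claim that $w=0$. Otherwise, on the dense open set where $wx\ne0$, the form $\theta$ is a multiple of an exact form. So $\theta\wedge F=0$, and contraction with $T$ gives $xF=\dd x\wedge\theta$. For $X\perp T$ we have $\Hess v(X,T)=0$, because $v\in\mathcal E$, and therefore
\[
x\,\dd w(X)=x\,\dd v(\nabla^g_XT)=\tfrac12xF(X,\grad v)=\tfrac12w\,\dd x(X).
\]
On the other hand, \eqref{eq:vw} for the element $v$ of $\mathcal E$ gives $x\,\dd w(X)=(k-1)w\,\dd x(X)$. As $k\neq\frac32$ and $T(x)=0$, we get $\dd x=0$, hence $F=0$. This contradiction proves the claim.

Take now a positive $u\in\mathcal E$. If $v=0$ we are done. If not, \eqref{eq:vw} shows that $x^{1-k}v$ is a non-zero constant, since the complement of the zero set of the Killing field $T$ is connected and dense. So $v$ vanishes nowhere, and $v^{-2}g$ is the required metric.
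\end{proof}

\section{Uniqueness of the Killing gauge}\label{s:local}

In view of the previous section, we now study two Killing gauges $g$ and $\tilde g=u^{-2}g$ such that
\begin{equation}\label{eq:H}
\nabla\text{ is not closed},\qquad T(u)=\tilde T(u)=0,\qquad u\text{ is not constant}.
\end{equation}
Both $T$ and $\tilde T$ are then Killing fields of $g$. We call a point \emph{generic} if $\dd u$, $F$ and $T$ do not vanish there, and neither does $\tilde T$, unless it is identically zero. Generic points form a dense open set. Fix one of them, $p$, and let $\Sigma$ be a small neighbourhood of $p$ in its level set of $u$. A dot denotes the derivative with respect to $y=u^2$.

By \eqref{eq:hess}, $\grad u$ is an eigenvector of $\Hess u$ with eigenvalue $u\lambda$. Hence the gradient lines of $u$ are geodesics, and $\dd P=\lambda\,\dd y$. Near $p$, then, $P$ is a function of $y$ and $\lambda=\dot P$. Using the flow of $\grad y/\|\dd y\|^2$, which commutes with $T$ and $\tilde T$, we can write
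\begin{equation}\label{eq:g}
g=\frac{\dd y^2}{4yP}+P\,h_y,
\end{equation}
where $h_y$ is a family of metrics on $\Sigma$, and $T,\tilde T$ are vector fields on $\Sigma$ independent of $y$. The second fundamental form of the level sets is
\begin{equation}\label{eq:II}
{\rm II}=\sqrt{y/P}\,\bigl(\theta\otimes\theta-\tilde\theta\otimes\tilde\theta+\dot Pg\bigr).
\end{equation}
Equivalently, $\dot h_y=h_y(T,\cdot)^2-y^{-2}h_y(\tilde T,\cdot)^2$. For the dual metrics $h_y^{-1}$ this equation is linear, and it integrates to
\begin{equation}\label{eq:h}
h_y^{-1}=C-y\,T\otimes T-y^{-1}\,\tilde T\otimes\tilde T,
\end{equation}
where $C$ does not depend on $y$.

\begin{lem}\label{lem:D}
There are constants $b\in\R$ and $\varepsilon,\gamma\ge0$ such that, at $p$, the determinant of $h_y^{-1}$ is a positive constant multiple of $D(y):=b-y-\varepsilon/y$, and
\[
h_y(T,T)=\frac{1-\gamma/y}D,\qquad h_y(\tilde T,\tilde T)=\frac{\varepsilon-\gamma y}D,\qquad W=\frac\gamma D,
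\]
where $W:=h_y(T,T)h_y(\tilde T,\tilde T)-h_y(T,\tilde T)^2$. If $\tilde T=0$, then $\varepsilon=\gamma=0$ and $D$ has one simple positive root. Otherwise $\varepsilon>0$ and $D$ has two simple positive roots.
\end{lem}

\begin{proof}
In a fixed basis of the tangent space to $\Sigma$ at $p$, the function $\phi(s,t)=\det(C-sT\otimes T-t\tilde T\otimes\tilde T)$ is affine in each variable, say $\phi=\phi_0-\phi_1s-\phi_2t+\phi_3st$. At $(s,t)=(y,1/y)$ we have
\[
\partial_s\phi=-h_y(T,T)\phi,\qquad\partial_t\phi=-h_y(\tilde T,\tilde T)\phi,\qquad\partial_s\partial_t\phi=W\phi.
\]
Since $h_y$ is positive definite, we get successively $\phi_3\ge0$, $\phi_1>0$, and $\phi_2>0$ if $\tilde T\neq0$. Dividing by $\phi_1$ gives the formulas. Finally, $D$ is positive at $y(p)$, and it tends to $-\infty$ as $y\to\infty$, and also as $y\to0^+$ if $\varepsilon>0$.
\end{proof}

We derive two equations for $P$. Along the gradient line through $p$, Lemma \ref{lem:D} gives $\|\tilde\theta\|^2-\|\theta\|^2=P\dot D/D$. Thus \eqref{eq:scal} becomes the linear equation
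\begin{equation}\label{eq:ode}
\dot P=\omega P+q,\qquad\omega:=\frac1{2y}+k\frac{\dot D}D,\qquad q:=\frac{\tilde\kappa/y-\kappa}{2(n-1)}.
\end{equation}
Next, if $\nu$ is the unit normal of the level sets, \eqref{eq:ric} gives $\Scal^g-2\Ric^g(\nu,\nu)=(n-2)(\kappa+\|\theta\|^2)$. By the Gauss equation, the scalar curvature $P^{-1}\Scal^{h_y}$ of a level set is the sum of this quantity and of $(\tr{\rm II})^2-\|{\rm II}\|^2$. Using \eqref{eq:II} we obtain
\begin{equation}\label{eq:gauss}
\Scal^{h_y}(p)=(n-2)\Bigl[\kappa P+\frac{1-\gamma/y}DP^2+(n-1)y\dot P^2-2yP\dot P\frac{\dot D}D\Bigr]-\frac{2\gamma P^2}{yD}.
\end{equation}
The key point is that, by \eqref{eq:h}, the left hand side is a rational function of $y$.

\begin{pr}\label{pr:P}
If \eqref{eq:H} holds, then $n=4$, and near $p$
\begin{equation}\label{eq:P}
P=aD+\mu\sqrt{yD}
\end{equation}
for some real constants $a$ and $\mu$ with $\mu\ne0$ and $a\varepsilon=0$.
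\end{pr}

\begin{proof}
We first determine the rational solutions $P_1$ of \eqref{eq:ode}. The poles of $\omega$ and $q$ are simple, so a pole of order $j\ge1$ of $P_1$ can only occur where $\omega$ has residue $-j$. The residues of $\omega$ are among $k$, $\frac12$ and $\frac12-k$, all greater than $-1$. Hence $P_1$ is a polynomial. At infinity $q$ is bounded and $y\omega\to\frac12+k<2$, so $\deg P_1\le1$. Moreover $P_1$ vanishes at the roots of $D$, where $\omega$ has a pole and $q$ has none. Therefore $P_1=aD$ with $a\varepsilon=0$.

Let us show that $P$ itself is not rational. Otherwise $P=aD$ with $a\ne0$, so $\varepsilon=0$ and $\tilde T=0$. By \eqref{eq:scal}, $\|\theta\|^2$ is a function of $y$ near $p$, and by Lemma \ref{lem:D} it equals $P/D=a$. Hence $T\lrcorner F=0$, and $\|F\|$ is constant by Bochner's formula and \eqref{eq:ric}. On the other hand, \eqref{eq:h} shows that the $h_y$-orthogonal complement of $T$ does not depend on $y$. Since $\theta(T)=a$, the forms $\theta$ and $F$ are pulled back from $\Sigma$. As $T\lrcorner F=0$, the $h_y$-norm of $F$ is independent of $y$, again by \eqref{eq:h}. So $P\|F\|$ is constant along the gradient line through $p$. This is impossible, because $P$ is not constant and $F_p\ne0$.

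We now substitute $\dot P=\omega P+q$ in \eqref{eq:gauss}. The result is an equation
\[
R_2P^2+R_1P+R_0=0
\]
whose coefficients are rational functions of $y$. At a root $y_*$ of $D$, the coefficient of $(y-y_*)^{-2}$ in $R_2$ is
\[
(n-2)y_*\bigl((n-1)k^2-2k\bigr)=-\tfrac12(n-2)ky_*\ne0.
\]
Thus $R_2\neq0$, and $P=P_1+P_2$, where $P_1$ and $P_2^2$ are rational and $P_2$ is not. Since $\dot P_2/P_2$ is rational, \eqref{eq:ode} splits into $\dot P_1=\omega P_1+q$ and $\dot P_2=\omega P_2$. Hence $P_1=aD$, and $P_2^2$ is a non-zero constant multiple of $yD^{2k}$. As $D$ has a simple root, $2k=3/(n-1)$ must be an integer. So $n=4$ and \eqref{eq:P} holds.
\end{proof}

\begin{pr}\label{pr:incomplete}
If \eqref{eq:H} holds, then $g$ is not complete.
\end{pr}

\begin{proof}
Assume that $g$ is complete. Let $0\le y_-<y_+$ be the roots of the quadratic polynomial $yD$, and let $\ell:\R\to M$ be the unit speed geodesic starting at $p$ in the direction of $\grad u$. Let $(r_0,r_1)$ be the largest interval containing $0$ on which $\dd u\ne0$ and $y_-<y<y_+$ along $\ell$. On this interval $\ell$ is a gradient line, $\dd y/\dd r=2\sqrt{yP}$ and $\dot P=\lambda$, and \eqref{eq:P} holds by analyticity. Denote by $y_0<y_1$ the limits of $y$ at $r_0$ and $r_1$.

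Suppose that $y_i\in\{y_-,y_+\}$ for some $i$. Since $P>0$ and $\mu\neq0$, \eqref{eq:P} shows that $P$ is bounded below near $y_i$ by a positive multiple of $|y-y_i|^{1/2}$. So $\int\dd y/\sqrt{yP}$ converges at $y_i$, even if $y_i=0$, and $r_i$ is finite. But $\lambda$ is bounded near $\ell(r_i)$, whereas the derivative of \eqref{eq:P} is unbounded near $y_i$. This contradiction shows that $y_-<y_0<y_1<y_+$.

The function \eqref{eq:P} must then vanish at $y_0$ and at $y_1$. Otherwise the corresponding $r_i$ would be finite, with $\dd u\ne0$ at $\ell(r_i)$, and the interval would not be maximal. Consequently $a^2D^2-\mu^2yD$, which is a polynomial of degree at most $2$ because $a\varepsilon=0$, has the three roots $y_0,y_1,y_+$. It is thus zero, which is absurd since $y_+$ is a simple root of $yD$.
\end{proof}

\begin{theorem}\label{th:local}
Let $g$ be a Killing gauge of a non-closed Weyl-Einstein structure $\nabla$ on a conformal manifold $(M,c)$ of dimension $n\geq3$. Assume that $n\ne4$, or that $g$ is complete. Then $(M,c)$ carries no closed Weyl-Einstein structure, every Killing gauge in $c$ is a constant multiple of $g$, and $\nabla$, $\nabla^-$ are the only Weyl-Einstein structures on $(M,c)$ admitting a Killing gauge.
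\end{theorem}

\begin{proof}
By Propositions \ref{pr:P} and \ref{pr:incomplete}, condition \eqref{eq:H} can hold neither on $M$ nor on its universal cover. A closed Weyl-Einstein structure would give an Einstein metric $u^{-2}g$ on the universal cover, and by Proposition \ref{pr:einst} we could assume $T(u)=0$. This metric is a Killing gauge with $\tilde T=0$, and $u$ is not constant since $g$ is not Einstein. So \eqref{eq:H} would hold, which is excluded.

Any Killing gauge $u^{-2}g$ therefore belongs to a non-closed structure $\tilde\nabla$. By Proposition \ref{pr:comm}, $T(u)=\tilde T(u)=0$. Hence $u$ is constant, and $\tilde\nabla\in\{\nabla,\nabla^-\}$.
\end{proof}

\section{Weyl-Einstein structures on compact manifolds}\label{s:compact}

It remains to deal with closed structures. We recall their description from \cite{Ga95}. Let $\nabla$ be a closed, non-exact Weyl-Einstein structure on a compact manifold $M$, with Gauduchon metric $g$. By \eqref{eq:kill} its Lee form is parallel, and we scale $g$ so that $\|\theta\|=1$. Then $\Ric^g=(n-2)(g-\theta\otimes\theta)$ by \eqref{eq:ric}. The universal cover is thus a Riemannian product $\widehat M=\R\times N$, where $\theta=\dd t$ and $N$ is Einstein with constant $n-2$, hence compact. With $r=e^t$, the lifts of $\nabla$ and $\nabla^-$ are the Levi-Civita connections of the Ricci-flat metrics $g_C=\dd r^2+r^2g_N$ and $r^{-4}g_C$.

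\begin{lem}\label{lem:cone}
Let $w^{-2}g_C$, with $w>0$, be an Einstein metric on $\widehat M$. Assume that it is Ricci-flat, or that its Levi-Civita connection descends to $M$. Then this connection is the lift of $\nabla$ or of $\nabla^-$.
\end{lem}

\begin{proof}
With respect to $g_C$ we have $\Hess w=\Lambda g_C$, and $\Lambda$ is constant by \eqref{eq:ricid}. The radial and mixed components of this equation give
\[
w=\tfrac12\Lambda r^2+rf+B,\qquad f\in C^\infty(N),\quad B\in\R,
\]
and $\Lambda,B\ge0$ since $w>0$. The trace gives $\tr\Hess f=-(n-1)f$ on $N$, so $f$ has mean zero. We have to show that $f=0$ and $\Lambda B=0$.

The scalar curvature of $w^{-2}g_C$ is $n(n-1)(2\Lambda B-f^2-\|\dd f\|_{g_N}^2)$. Suppose that it vanishes. If $f\neq0$, then $\min f=-\sqrt{2\Lambda B}<0$. On the corresponding ray $w=(r\sqrt{\Lambda/2}-\sqrt B)^2$ has a zero, which is excluded. So $f=0$, and then $\Lambda B=0$.

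Suppose instead that the connection descends to $M$. As $\nabla$ is not exact, some deck transformation has the form $(r,x)\mapsto(\tau r,\varphi(x))$ with $\tau\ne1$. It is a homothety of both metrics, so it multiplies $w$ by a constant $\chi>0$. Hence
\[
\tau^2\Lambda=\chi\Lambda,\qquad\tau\max|f|=\chi\max|f|,\qquad B=\chi B,
\]
and only one of $\Lambda$, $f$, $B$ is non-zero. It cannot be $f$, which would change sign.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
Let $(M,c)$ be a compact conformal manifold of dimension $n\ge3$ which is not conformally equivalent to the round sphere, and let $\nabla$ be a Weyl-Einstein structure on it. Then $\nabla$ and its opposite $\nabla^-$ are the only Weyl-Einstein structures on $(M,c)$. In particular, there is exactly one such structure if $\nabla$ is exact, and there are exactly two otherwise.
\end{theorem}

\begin{proof}
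Let $\tilde\nabla$ be another Weyl-Einstein structure. By Theorem \ref{th:GT}, both structures have Killing gauges, which are complete. If one of the two structures is not closed, we apply Theorem \ref{th:local} to it. If both are closed and one is not exact, we apply Lemma \ref{lem:cone}. If both are exact, they coincide by Theorem \ref{th:Ob}. Finally, $\nabla=\nabla^-$ if and only if the Lee form of the Gauduchon metric vanishes, that is, if and only if $\nabla$ is exact.
\end{proof}

The sphere had to be excluded only when both structures are exact, so we also get:

\begin{co}
Every Weyl-Einstein structure in the conformal class of a compact Einstein manifold is exact.
\end{co}

A conformal transformation permutes the Weyl-Einstein structures, and a homothety of a compact manifold is an isometry. This gives a second consequence.

\begin{co}\label{co:conf}
Under the assumptions of Theorem \ref{th:main}, the conformal group of $(M,c)$ is the isometry group of the Gauduchon metric. It preserves the Lee form up to sign, so $T$ lies in the centre of its Lie algebra.
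\end{co}

\section{Weyl-Einstein structures on compact locally homogeneous manifolds}\label{s:hom}

A compact locally homogeneous manifold may have no Killing field at all. However, Theorem \ref{th:local} and Lemma \ref{lem:cone} apply to its universal cover, which is homogeneous \cite{Si}.

\begin{theorem}\label{th:hom}
Let $(M,g_0)$ be a compact locally homogeneous Riemannian manifold, and let $\nabla$ be a Weyl-Einstein structure on $(M,[g_0])$. If $\nabla$ is exact, then $g_0$ is Einstein. Otherwise $g_0$ is the Gauduchon metric of $\nabla$, the Lee form $\theta$ is invariant up to sign under all isometries of the universal cover, and one of the following holds:
\begin{enumerate}
\item $\theta$ is parallel, and the universal cover is the product of a line and a compact homogeneous Einstein manifold of positive scalar curvature;
\item $\nabla$ is not closed, and $g_0$ has positive Ricci curvature.
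\end{enumerate}
\end{theorem}

\begin{proof}
The exact case follows from Theorem \ref{th:Ob}, since $\Scal^{g_0}$ is constant. Assume that $\nabla$ is not exact, and let $g=e^{2f}g_0$ be its Gauduchon metric. We lift everything to the universal cover $\widehat M$, and consider an isometry $\varphi$ of $(\widehat M,g_0)$.

We claim that $\varphi$ is a homothety of $g$. If $\nabla$ is not closed, this follows from Theorem \ref{th:local}, because $\varphi^*g$ is a Killing gauge. If $\nabla$ is closed, Lemma \ref{lem:cone} applied to the Ricci-flat metrics $\varphi^*g_C$ and $\varphi^*(r^{-4}g_C)$ shows that $\varphi$ permutes $\nabla$ and $\nabla^-$. So it preserves $\nabla^g$, and the claim follows again.

Thus $f\circ\varphi-f$ is constant. This constant is zero since $f$ is bounded, and by homogeneity $f$ is constant. We may therefore take $g=g_0$. By \eqref{eq:ric} and \eqref{eq:sq}, $\varphi^*\theta=\pm\theta$, so $\|\theta\|$ and $\|\nabla^g\theta\|$ are constant. By Bochner's formula the eigenvalue of $\Ric^g$ on $T$ is $\|\nabla^g\theta\|^2/\|\theta\|^2$, and by \eqref{eq:ric} the eigenvalue on $T^\perp$ exceeds it by $(n-2)\|\theta\|^2$. This gives the two cases.
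\end{proof}

In both cases the scalar curvature is positive, whence:

\begin{co}
A compact locally homogeneous manifold $(M,g_0)$ with $\Scal^{g_0}\le0$ carries a Weyl-Einstein structure in its conformal class if and only if $g_0$ is Einstein. The structure is then $\nabla^{g_0}$.
\end{co}

Left-invariant metrics on solvable Lie groups have non-positive scalar curvature \cite[Theorem 3.1]{Mi}, so this contains \cite[Theorem 4.1]{dBMS}.

\section{The 4-dimensional exceptions}\label{s:4d}

We finally show that Theorem \ref{th:local} fails for incomplete metrics in dimension $4$, and we determine all the ways in which it does. Let $\varepsilon\in\{0,1\}$, $b>2\varepsilon$ and $a\in\R$, with $a\varepsilon=0$. Put
\[
D=b-y-\frac\varepsilon y,\qquad P=aD\pm\sqrt{yD},
\]
and let $y$ range over an interval where $y$, $D$ and $P$ are positive. We consider the metrics \eqref{eq:g}, where $h_y$ is of one of the following two types.

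\smallskip
\noindent\emph{Type I.} Here $h_y=\bar h+\sigma^2/D$, where $\bar h$ is a surface metric of constant curvature $b(1+a^2)$, and $\sigma$ is a connection form on a principal $\R$-bundle over the surface, with $\dd\sigma=\sqrt{b^2-4\varepsilon}\,{\rm vol}_{\bar h}$. The field $T$ is vertical with $\sigma(T)=1$, and $\tilde T=\varepsilon T$. These metrics are locally ${\rm U}(2)$-invariant.

\smallskip
\noindent\emph{Type II.} Here $\varepsilon=1$, and in coordinates $(v,\psi_1,\psi_2)$, with $v$ greater than the roots of $D$,
\[
h_y=\frac{\dd v^2}{4v\rho^2}+\sum_{i,j}(A^{-1})_{ij}\,\dd\psi_i\dd\psi_j,\qquad
A=\begin{pmatrix}v-y&\rho\\ \rho&v-1/y\end{pmatrix},
\]
where $\rho^2=v^2-bv+1$. Notice that $\det A=vD$. We put $T=\partial_{\psi_1}$ and $\tilde T=\partial_{\psi_2}$.

\begin{theorem}\label{th:4d}
Let $g$ be a Killing gauge of a non-closed Weyl-Einstein structure, and assume that its conformal class contains a Killing gauge which is not a constant multiple of $g$. Then $n=4$, and near each point of a dense open set $g$ is, up to scale, of type I or II.

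Conversely, if $g$ is of type I or II, then $g$ and $\tilde g=g/y$ are Killing gauges, with Killing fields $T$ and $\tilde T$, and $\nabla$ is not closed. For $\varepsilon=0$ the metric $\tilde g$ is Einstein. For $\varepsilon=1$ the Weyl-Einstein structures $\nabla$, $\nabla^-$, $\tilde\nabla$, $\tilde\nabla^-$ are distinct and non-closed.
\end{theorem}

\begin{proof}
We work locally. By Propositions \ref{pr:comm} and \ref{pr:einst}, we may assume that \eqref{eq:H} holds and that $[T,\tilde T]=0$. Proposition \ref{pr:P} gives $n=4$ and \eqref{eq:P} near a generic point. Since \eqref{eq:ode} determines $\dot D/D$, the numbers $b$ and $\varepsilon$ of Lemma \ref{lem:D} are the same at all points of $\Sigma$, while $\gamma$ may vary. Multiplying $g$ and $\tilde g$ by constants $\tau$ and $\tilde\tau$ multiplies $\varepsilon$ by $(\tau/\tilde\tau)^2$ and $\mu$ by $1/\tau$. So we may assume $\varepsilon\in\{0,1\}$ and $\mu=\pm1$, and then $b>2\varepsilon$. For the function \eqref{eq:P}, equation \eqref{eq:ode} holds exactly when $\kappa=0$ and $\tilde\kappa=-3ab$, and \eqref{eq:gauss} simplifies to
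\begin{equation}\label{eq:gauss4}
\Scal^{h_y}=2b(1+a^2)-4\gamma-\frac{b^2-4\varepsilon}{2D}.
\end{equation}

Suppose that $T$ and $\tilde T$ are everywhere collinear. Then $\gamma=0$. Both fields being Killing, their ratio is constant, and changing the sign of $\tilde T$ if necessary we have $\tilde T=\varepsilon T$. By \eqref{eq:h} and Lemma \ref{lem:D}, $h_y=\bar h+\sigma^2/D$, where the quotient metric $\bar h$ and the connection form $\sigma$ do not depend on $y$. If $\dd\sigma=f\,{\rm vol}_{\bar h}$, then $\Scal^{h_y}=\Scal^{\bar h}-f^2/(2D)$. So \eqref{eq:gauss4} says precisely that $g$ is of type I.

Otherwise we may assume that $T$ and $\tilde T$ are independent on $\Sigma$. By \eqref{eq:h}, the $h_y$-unit normal of their orbits does not depend on $y$. It commutes with both fields, so in suitable coordinates
\[
h_y=\dd s^2+\sum_{i,j}(A^{-1})_{ij}\,\dd\psi_i\dd\psi_j,\qquad A=H(s)-{\rm diag}(y,1/y).
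\]
For each $s$, $\det A$ is proportional to $D$. This forces $H_{11}=H_{22}=:v$ and $\rho^2=v^2-bv+1$, where $\rho:=H_{12}$. Then $\gamma=1/v$, and with primes denoting derivatives in $s$,
\[
\Scal^{h_y}=\frac{v''}v-\frac{3v'^2}{2v^2}+\frac{v'^2-\rho'^2}{2vD}.
\]
By \eqref{eq:gauss4}, $v$ is not constant. Where $\rho\neq0$ we have $v'^2-\rho'^2=-(b^2-4)v'^2/(4\rho^2)$, so the terms in $1/D$ agree with those of \eqref{eq:gauss4} if and only if $v'^2=4v\rho^2$. The remaining terms then add up to $2b-4/v$. So \eqref{eq:gauss4} says precisely that $g$ is of type II.

Conversely, let $g$ be of type I or II. Define $E$ by \eqref{eq:E} with $\kappa=0$, and put $G:=E-\frac12(\tr E)g$. By construction \eqref{eq:h} and \eqref{eq:ode} hold, with $\tilde\kappa=-3ab$, hence so do \eqref{eq:hess} and \eqref{eq:scal}. Thus $\tilde g$ has the same tensors $E$ and $G$ as $g$, and we only have to show that $E=0$.

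We have just checked \eqref{eq:gauss4}, which is equivalent to $G(\nu,\nu)=0$. On each level set, $\theta$ and $\tilde\theta$ are Killing forms and $\|\theta\|^2-\|\tilde\theta\|^2$ is constant. By \eqref{eq:kill} and \eqref{eq:II}, ${\rm II}$ is divergence-free with constant trace, and the Codazzi equation gives $G(\nu,\cdot)=0$. By \eqref{eq:bianchi}, $G$ is divergence-free for both $g$ and $\tilde g$. Its $\tilde g$-divergence is
\[
u^2\dive G-2u\,G(\grad u,\cdot)+u(\tr G)\dd u,
\]
so $\tr G=0$ and $E=G$. Taking the divergence of $E(\nu,\cdot)=0$ we get $g(E,{\rm II})=0$. Altogether,
\begin{equation}\label{eq:Econs}
E(\nu,\cdot)=0,\qquad\tr E=0,\qquad E(T,T)=y^{-2}E(\tilde T,\tilde T).
\end{equation}
For type I this gives $E(T,T)=0$, and then $E=0$ by ${\rm U}(2)$-invariance.

For type II we need one more computation. The isometry $(\psi_1,\psi_2)\mapsto(-\psi_1,-\psi_2)$ shows that $\Ric^g$ and $E$ preserve the plane spanned by $T$ and $\tilde T$. The Gram matrix of these fields is $PA^{-1}$, with determinant $y/v$. Its logarithmic derivative is
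\[
J=J_y\dd y+J_v\dd v=\frac{\dd P}P\,{\rm Id}-\dd A\,A^{-1}.
\]
By the standard formula for commuting Killing fields with integrable orthogonal distribution, the matrix of $\Ric^g$ on this plane is
\[
-\tfrac12\dive J=-\frac2P\Bigl(P\,\partial_y(yPJ_y)+v\rho\,\partial_v(\rho J_v)\Bigr).
\]
Put $Z:=(b/2-1/y)/D$. The first rows of $yPJ_y$ and $\rho J_v$ are, respectively,
\[
\Bigl(y\dot P+\frac{yP}D-\frac P{vD},\ -\frac{\rho yP}{vD}\Bigr)\qquad\text{and}\qquad\Bigl(-\frac{\rho Z}v,\ \frac{y-b/2}D-\frac{yZ}v\Bigr).
\]
From $P^2=yD$ and $\rho^2=v^2-bv+1$ we compute
\begin{align*}
P\,\partial_y(y\dot P)&=\frac b2-y-\frac{b^2-4}{4D},& P\,\partial_y(P/D)&=Z,\\
P\,\partial_y(yP/D)&=y+yZ,& v\rho\,\partial_v(\rho/v)&=\frac b2-\frac1v.
\end{align*}
Hence the first row of the Ricci matrix is $(0,\,2y\rho/(vP))$. This is also the first row of $2\|\theta\|^2{\rm Id}-2\theta\otimes T$. So on the plane of $T$ and $\tilde T$ we have $E=f\,\tilde\theta\otimes\tilde\theta$ for some function $f$. The last relation in \eqref{eq:Econs} becomes $f\,(y^2\rho^2-(v-y)^2)=0$, whence $f=0$. The first two relations then give $E=0$.

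Finally, $\theta=(P/D)\sigma$ is not closed for type I, and for type II it is a Killing form of non-constant length, so it is not closed either. The same applies to $\tilde\theta$ when $\varepsilon=1$. With respect to $g$, the four structures have Lee forms $\pm\theta$ and $\pm\tilde\theta-\dd u/u$, which are distinct.
\end{proof}

\begin{re}
Weyl-Einstein structures with local ${\rm U}(2)$-symmetry have been studied in \cite{MPPS,Bo}, and ${\rm U}(2)$-invariant Einstein metrics carrying two non-closed Weyl-Einstein structures appear in \cite{AG}. We do not claim that the individual metrics of type I are new. Notice also that Theorems \ref{th:local} and \ref{th:4d} only compare structures which admit a Killing gauge. This is automatic on compact manifolds, but we do not obtain a local bound on the number of Weyl-Einstein structures without it.
\end{re}

\end{document}
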